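\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\qf}{qf}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
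\newcommand{\pw}[1]{^{\langle #1\rangle}}

\begin{document}

\title{Trivial extensions of finite weak dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakkari, Kabbaj, and Mahdou proved that the trivial ring extension $A\propto B$ has infinite weak dimension whenever $A\subseteq B$ are domains. We determine all values of the weak dimension of $A\propto E$, where $A$ is any commutative ring and $E$ any nonzero module. Finite values do occur, and they are exactly the integers $n\geq3$. They are exactly the integers $n\geq4$ when $A$ ranges over reduced rings or over domains, and the integers $n\geq5$ when $A$ ranges over integrally closed domains or over coherent rings. For coherent $A$, we also prove that the weak dimension is infinite unless $E$ is a vector space over $\Q$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, rings and algebras are commutative with $1\neq0$, and modules are unital. The weak dimension $\wdim(R)$ of a ring $R$ is the supremum of the flat dimensions of its modules. A domain is Pr\"ufer exactly when its weak dimension is at most one. For rings with zerodivisors, Bazzoni and Glaz conjectured in 2007 that a Gaussian ring of finite weak dimension has weak dimension at most one \cite{BG}. This was later proved by Donadze and Thomas \cite{DT}.

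Given a module $E$ over a ring $A$, the trivial ring extension $A\propto E$ is the $A$-algebra $A\oplus E$ in which $E$ is an ideal of square zero. Bakkari, Kabbaj, and Mahdou used these rings to test the conjecture. Their main theorem \cite[Theorem 2.1]{BKM} concerns $R:=A\propto B$ for an extension of domains $A\subseteq B$. It decides when $R$ is Pr\"ufer, Gaussian, or arithmetical, and it states that $\wdim(R)=\infty$. They reached the same conclusion on the weak dimension when $(A,\fm)$ is local, $E$ is a nonzero $A/\fm$-vector space, and $\fm$ has a minimal generating set \cite[Theorem 3.1]{BKM}.

Couchot has since characterized the Gaussian and arithmetical properties of $A\propto E$ for arbitrary $A$ and $E$ \cite{C}; for the Pr\"ufer property, see \cite[Section 25]{H}. As for the weak dimension, the infinite cases above are surveyed in \cite{AK}, and Li recently added the case of nonzero $w$-flat $w$-modules of $w$-finite type \cite{Li}. The classical work of Palm\'er and Roos \cite{PR}, Fossum, Griffith, and Reiten \cite{FGR}, and L\"ofwall \cite{Lo} ties the homological dimensions of a trivial extension to the tensor powers of $E$. Over noncommutative rings these powers vanish easily, as triangular matrix rings show. In the commutative setting, however, we know of no earlier example with $E\neq0$ and $\wdim(A\propto E)<\infty$, and the above results might suggest that there is none. This paper shows that there are such examples and finds all possible values:

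\begin{center}
\begin{tabular}{l|l}
$A$ ranges over & values of $\wdim(A\propto E)$, $E\neq0$\\ \hline
all rings & $3,4,5,6,\ldots,\infty$\\
reduced rings, or domains & $4,5,6,\ldots,\infty$\\
integrally closed domains, or coherent rings & $5,6,\ldots,\infty$\\
coherent rings of nonzero characteristic & $\infty$\\
Noetherian rings, or Gaussian rings & $\infty$
\end{tabular}
\end{center}

Section~\ref{sec:2} gives a short proof of the dimension formula in the form we need. It follows that the two results of \cite{BKM} on the weak dimension hold for every $A$-algebra $B$ and for every maximal ideal $\fm$.

Section~\ref{sec:3} establishes the lower bounds $3$, $4$, and $5$. No finiteness condition is imposed on the ring or on the module.

Section~\ref{sec:4} treats coherent base rings. Its main result says that, over such a ring, $\wdim(A\propto E)$ can be finite only if every prime number acts bijectively on $E$.

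Section~\ref{sec:5} shows that the three bounds are attained, by one module viewed over three rings. It closes with the question that we leave open, namely whether coherence can be dropped from the result of Section~\ref{sec:4}.

\section{Extensions by arbitrary modules}\label{sec:2}

In this section we express $\wdim(A\propto E)$ in terms of $A$ and $E$. Complexes are graded homologically and bounded below, $X[1]_i=X_{i-1}$, and $\simeq$ denotes isomorphism in the derived category. Unadorned $\otimes$, $\Lo$, and $\Tor$ are taken over $A$, and $k(\fp)$ is the residue field at a prime $\fp$. For a complex $X$, let $X\pw{n}$ be the derived tensor product of $n$ copies of $X$, with $X\pw{0}:=A$. We call $X$ \emph{Tor-nilpotent} if $X\pw{n}\simeq0$ for some $n$, and we set
$$\omega(X):=\sup\{i\mid H_i(M\Lo X\Lo N)\neq0\text{ for some $A$-modules }M,N\}.$$
Thus $\omega(A)=\wdim(A)$ and $\omega(0)=-\infty$. The first two assertions below belong in substance to the theory of \cite{FGR,Lo,PR}, and we claim no novelty for them.

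\begin{thm}\label{thm:formula}
Let $A$ be a ring, $E$ a nonzero $A$-module, and $R:=A\propto E$. Then:
\begin{enumerate}
\item $\wdim(R)=\sup_{n\geq0}\big(n+\omega(E\pw{n})\big)$.
\item $\wdim(R)<\infty$ if and only if $\wdim(A)<\infty$ and $E$ is Tor-nilpotent.
\item If $E\otimes k(\fp)\neq0$ for some prime $\fp$, then $\wdim(R)=\infty$.
\item If $A$ is Noetherian or Gaussian, then $\wdim(R)=\infty$.
\end{enumerate}
\end{thm}

We need three lemmas. The last two will be used again in Section~\ref{sec:3}.

\begin{lemma}\label{lem:tor}
Let $M,N$ be $A$-modules, viewed as $R$-modules through $R\to A$. Then
$$\Tor^R_i(M,N)\cong\bigoplus_{n=0}^{i}H_{i-n}(M\Lo E\pw{n}\Lo N).$$
\end{lemma}

\begin{proof}
Let $X$ be a complex of free $A$-modules in nonnegative degrees. There is an exact sequence of complexes of $R$-modules
$$0\to X\otimes E\to X\otimes R\to X\to0,$$
where $R$ acts on the outer terms through $A$. Apply $-\Lo_RN$. The resulting map $X\otimes N\to X\Lo_RN$ has a left inverse, namely the canonical map to $X\otimes_RN=X\otimes N$. Hence
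$$H_i(X\Lo_RN)\cong H_i(X\otimes N)\oplus H_{i-1}\big((X\otimes E)\Lo_RN\big).$$
Use this in turn for free resolutions of $M$, $M\Lo E,\ldots,M\Lo E\pw{i}$. The last remainder is a homology module in degree $-1$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:element}
Let $E$ be a nonzero $A$-module with $E\otimes k(\fp)=0$ for every prime $\fp$. Then some nonzero $e\in E$ satisfies $e\in\Ann(e)E$.
\end{lemma}

\begin{proof}
Let $0\neq e_0\in E$ and $I:=\Ann(e_0)$. If $I$ is not radical, choose $a\notin I$ with $a^2\in I$ and take $e:=ae_0$. If $I$ is radical, let $\fp$ be a prime minimal over $I$. Then $IA_\fp=\fp A_\fp$, so $E_\fp=IE_\fp$. Hence $ue_0\in IE$ for some $u\notin\fp$, and we take $e:=ue_0$.
\end{proof}

\begin{lemma}\label{lem:val}
Let $X$ be a Tor-nilpotent complex and $C$ an $A$-algebra with $\wdim(C)\leq1$. Then $X\Lo L\simeq0$ for every $C$-module $L$.
\end{lemma}

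\begin{proof}
The complex $Y:=X\Lo C$ is Tor-nilpotent over $C$, and it suffices to show that $Y\simeq0$. Suppose not. After localizing, $(C,\fm)$ is a valuation domain. After replacing $Y$ by its last nonzero derived power, $Y\Lo_CY\simeq0$. Let $H$ be a nonzero homology module of $Y$. The K\"unneth formula gives $H\otimes_CH=\Tor^C_1(H,H)=0$.

Since $H\otimes_CH=0$, Lemma~\ref{lem:element} applies to $H$. As finitely generated ideals of $C$ are principal, we get $a\in C$ and $h\in H$ with $ah\neq0$ and $a^2h=0$. Put $I:=\Ann(h)$. Since $a\notin I$, we have $I\subseteq a\fm$, and so $a^2\in I\setminus I^2$. But $\Tor^C_1$ is left exact in each variable, so $I/I^2\cong\Tor^C_1(C/I,C/I)$ embeds in $\Tor^C_1(H,H)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
(1) Every $R$-module is an extension of two modules killed by $0\propto E$. So $\wdim(R)$ can be computed from $\Tor^R$ of pairs of $A$-modules, and Lemma~\ref{lem:tor} applies.

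(2) The term $n=0$ in (1) is $\wdim(A)$. If this is a finite number $d$, then $0\leq\omega(E\pw{n})\leq(n+1)d$ whenever $E\pw{n}\not\simeq0$. The assertion follows.

(3) Combine (2) and Lemma~\ref{lem:val} with $C=L=k(\fp)$.

(4) Suppose $\wdim(R)<\infty$. If $A$ is Noetherian, let $\fp$ be an associated prime of $E$. By (2), $A_\fp$ is regular, say of dimension $d$. The Koszul complex gives $\Tor_d(E,k(\fp))\cong\Hom(k(\fp),E_\fp)\neq0$, contrary to Lemma~\ref{lem:val}. If $A$ is Gaussian, then $\wdim(A)\leq1$ by (2) and \cite{DT}. Lemma~\ref{lem:val} with $C=L=A$ then gives $E=0$, again a contradiction.
\end{proof}

The next corollary contains \cite[Theorem 2.1(3)]{BKM} and removes the hypothesis on generating sets from \cite[Theorem 3.1(4)]{BKM}.

\begin{corollary}
Let $E$ be a nonzero $A$-module. Then $\wdim(A\propto E)=\infty$ if $E$ is an $A$-algebra, if $E$ is finitely generated, or if $E\neq\fm E$ for some maximal ideal $\fm$.
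\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:formula}(3) to the contraction of a prime of $E$, to a prime in the support of $E$, or to $\fm$, respectively.
\end{proof}

\section{Lower bounds for the weak dimension}\label{sec:3}

A ring of weak dimension at most one is reduced, so $\wdim(A\propto E)\geq2$ for $E\neq0$. This section improves that bound, by an amount that depends on the base ring. We call a ring \emph{normal} if its localizations at maximal ideals are integrally closed domains.

\begin{thm}\label{thm:lower}
Let $A$ be a ring, $E$ a nonzero $A$-module, and $R:=A\propto E$. Then:
\begin{enumerate}
\item $\wdim(R)\geq3$.
\item If $A$ is reduced, then $\wdim(R)\geq4$.
\item If $A$ is normal or coherent, then $\wdim(R)\geq5$.
\end{enumerate}
\end{thm}

With $E$ fixed, call an $A$-module $L$ \emph{negligible} if $E\Lo L\simeq0$. Negligible modules are closed under extensions and direct limits. If a ring $A/I$ is negligible, then so are all its modules. For an exact sequence $0\to L\to L'\to M\to0$ with $L'$ negligible, we have
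\begin{equation}\label{eq:shift}
E\Lo M\simeq(E\Lo L)[1].
\end{equation}
If $\fd(E)\leq1$, a flat resolution of length one gives, for each complex $Y$, exact sequences
\begin{equation}\label{eq:uct}
0\to E\otimes H_i(Y)\to H_i(E\Lo Y)\to\Tor_1(E,H_{i-1}(Y))\to0.
\end{equation}
Finally, put $Q:=\prod_\fp k(\fp)$, the product over all primes of $A$. The kernel of $A\to Q$ is the nilradical. As $Q$ is von Neumann regular, Lemma~\ref{lem:val} shows that $Q$ is negligible whenever $E$ is Tor-nilpotent.

\begin{lemma}\label{lem:nil}
If $\omega(E)\leq1$, then the nilradical of $A$ is negligible.
\end{lemma}

\begin{proof}
We have $\fd(E)\leq1$. Taking $Y=M\Lo N$ and $i=2,3$ in \eqref{eq:uct}, we see that $\Tor_2(M,N)$ is negligible for all modules $M,N$.

Call $y\in A$ \emph{good} if $yA\cong A/\Ann(y)$ is negligible. Every quotient of $yA$ is then negligible. An ideal generated by finitely many good elements has a finite filtration by such quotients. Passing to direct limits, every ideal generated by good elements is negligible. So it suffices to show that nilpotent elements are good.

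If $x^2=0$ and $I:=\Ann(x)$, then
$$\Tor_2(A/xA,A/xA)\cong\Tor_1(A/I,A/xA)\cong(I\cap xA)/xI=xA.$$
So $x$ is good. Next suppose that $y^2$ is good, and put $I:=\Ann(y^2)$. The ideal $Iy$ is generated by elements of square zero, and $yA/Iy$ is an $A/I$-module. Both are negligible, so $y$ is good. By induction on $n$, $y^{2^n}=0$ implies that $y$ is good.
\end{proof}

\begin{lemma}\label{lem:red}
Assume that $A$ is reduced, $E\neq0$, $\fd(E)\leq1$, and $E\Lo E\simeq0$. Then $Q$ has an $A$-submodule $J$ with $\Tor_1(E,J\otimes J)\neq0$.
\end{lemma}

\begin{proof}
Write $E=F_0/F_1$ with $F_0$ free and $F_1$ flat. By Lemma~\ref{lem:element}, there is a nonzero $\bar e\in\Ann(\bar e)E$. It has a lift $e=\sum a_ie_i\in F_0$ with $e_i\in F_0$ and $a_ie\in F_1$. In $F_0\otimes F_0$ we get
$$e\otimes e=\sum a_ie\otimes e_i=\sum e_i\otimes a_ie\in(F_1\otimes F_0)\cap(F_0\otimes F_1).$$
The quotient of this intersection by $F_1\otimes F_1$ is $\Tor_1(E,E)=0$. Thus $e\otimes e\in F_1\otimes F_1$.

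Since $Q$ is negligible, $F_1\otimes Q\to F_0\otimes Q$ is bijective, and hence so is $F_1\otimes F_1\otimes Q\to F_0\otimes F_0\otimes Q$. Let $z\in F_1\otimes Q$ be the preimage of $e\otimes1$. Its tensor square over $Q$ is $(e\otimes e)\otimes1$, which maps to zero in $F_1\otimes F_1\otimes(Q/A)$. By Lazard's theorem, $F_1$ is a direct limit of finite free modules $A^r$. Far enough along this system, $z$ comes from a vector $(q_1,\ldots,q_r)\in A^r\otimes Q$ whose tensor square already vanishes in $A^r\otimes A^r\otimes(Q/A)$. In other words,
$$e\otimes1=\sum f_i\otimes q_i\quad\text{with }f_i\in F_1\text{ and }q_iq_j\in A\text{ for all }i,j.$$
Put $L:=\sum Aq_i$, $J:=A+L$, and $W:=J/A$. The last equality holds in $F_0\otimes J\subseteq F_0\otimes Q$. So $\bar e$ lies in the kernel of $E\to E\otimes J$, and therefore $\Tor_1(E,W)\neq0$.

It remains to show that $W$ is a direct summand of $J\otimes J$. Since $L^2\subseteq A$, the ideal $L\cap A$ kills $W$. As $J/L\cong A/(L\cap A)$, we get $W\otimes(J/L)\cong W$. The map
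$$W\to J\otimes J,\qquad \bar b\mapsto b\otimes1-1\otimes b,$$
is well defined, and the projection $J\otimes J\to W\otimes(J/L)\cong W$ is a left inverse to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\wdim(R)<\infty$. By Theorem~\ref{thm:formula}, $E$ is Tor-nilpotent, $\omega(E)\leq\wdim(R)-1$, and $\omega(E\pw{2})\leq\wdim(R)-2$. Let $M$ be the cokernel of $A\to Q$.

(1) Suppose $\wdim(R)\leq2$, so that $\omega(E)\leq1$. Lemma~\ref{lem:nil} and \eqref{eq:shift} give $E\Lo M\simeq E[1]$. Then $H_2(M\Lo E\Lo M)\cong E\neq0$, a contradiction.

(2) Suppose $\wdim(R)\leq3$, so that $\omega(E)\leq2$ and $\omega(E\pw{2})\leq1$. As $A$ is reduced, \eqref{eq:shift} gives $E\Lo M\simeq E[1]$. The first inequality now forces $\fd(E)\leq1$. The second forces $E\pw{2}\simeq0$, because $M\Lo E\pw{2}\Lo M\simeq E\pw{2}[2]$. Take $J$ as in Lemma~\ref{lem:red} and put $N:=Q/J$. Using \eqref{eq:shift} twice, we obtain
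$$H_3(N\Lo E\Lo N)\cong H_1(J\Lo E\Lo J).$$
By \eqref{eq:uct}, the right side maps onto $\Tor_1(E,J\otimes J)\neq0$. This contradicts $\omega(E)\leq2$.

(3) Localize at a maximal ideal in the support of $E$; this does not increase $\wdim(R)$. A coherent local ring of finite weak dimension is a GCD domain \cite[Corollary 6.2.10]{G}. So in either case $A$ is now an integrally closed domain. Let $K:=\qf(A)$ and let $P$ be the product of all valuation overrings of $A$. Each finitely generated ideal of $P$ is principal, with annihilator generated by an idempotent. Hence $\wdim(P)\leq1$. Since $A$ is the intersection of its valuation overrings, $P/A$ is torsion-free. We thus have an exact sequence
$$0\to A\to P\to K\otimes(P/A)\to N\to0$$
for some module $N$. The two middle terms are negligible by Lemma~\ref{lem:val}. So $E\Lo N\simeq E[2]$ and $H_4(N\Lo E\Lo N)\cong E\neq0$. Therefore $\omega(E)\geq4$ and $\wdim(R)\geq5$.
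\end{proof}

\section{Extensions of coherent rings}\label{sec:4}

Theorem~\ref{thm:formula}(4) does not extend from Noetherian to coherent rings, as Section~\ref{sec:5} will show. Here we prove that it can fail only in characteristic zero. Note that $A\propto E$ itself is not assumed to be coherent.

\begin{thm}\label{thm:coh}
Let $A$ be a coherent ring and $E$ an $A$-module. If $\wdim(A\propto E)<\infty$, then $E$ is a vector space over $\Q$.
\end{thm}

The proof compares $p$th tensor powers with the Frobenius map by means of Tate cohomology. This device goes back to Steenrod. The exactness property in Lemma~\ref{lem:tate} is well known in other settings; see \cite{Ka,Lon} and \cite[Proposition III.1.1]{NS}.

Fix a prime number $p$ and a cyclic group $G=\langle\sigma\rangle$ of order $p$. For a bounded complex $Y$ of $A[G]$-modules, the Tate cohomology $\widehat H^*(G,Y)$ is computed by the two-periodic double complex of copies of $Y$, joined alternately by $1-\sigma$ and $1+\sigma+\cdots+\sigma^{p-1}$. It has long exact sequences, and it vanishes when $Y$ is acyclic or consists of induced modules. By a \emph{flat complex} we mean a bounded complex of flat $A$-modules. For such a complex $X$, put
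$$T_n(X):=\widehat H^{-n}(G,X^{\otimes p}),$$
where $G$ permutes the factors cyclically, with the usual signs. Let $\Phi_n$ be the group $T_n(A)$, on which $a\in A$ acts by functoriality, that is, as multiplication by $a^p$. Thus $\Phi_n$ is $A/pA$ for even $n$ and $(0:_Ap)$ for odd $n$, with the action twisted by Frobenius.

\begin{lemma}\label{lem:tate}
The functors $T_n$ have the following properties.
\begin{enumerate}
\item They invert quasi-isomorphisms, and they turn short exact sequences of flat complexes into natural long exact sequences.
\item There is a natural map $\mu_X\colon\bigoplus_{i+j=n}H_i(X)\otimes\Phi_j\to T_n(X)$, which is bijective when $X$ has zero differential.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A tensor power of a quasi-isomorphism of flat complexes is a quasi-isomorphism. Given $0\to X'\to X\to X''\to0$, filter $X^{\otimes p}$ by the number of factors required to lie in $X'$. By flatness, the $j$th quotient is the direct sum of all tensor products with $j$ factors $X'$ and $p-j$ factors $X''$. For $0<j<p$, the group $G$ permutes these summands freely. So $X^{\otimes p}/(X')^{\otimes p}\to(X'')^{\otimes p}$ is bijective on Tate cohomology, and the long exact sequence follows.

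(2) By (1), $T_n$ preserves finite direct sums, so it is additive. The acyclic complex $\Cone(1_X)$ shows that $T_n$ kills null-homotopic maps and that $T_n(X[1])\cong T_{n-1}(X)$ naturally. A cycle in $X_i$ is a chain map $A[i]\to X$, and so it induces a map $\Phi_j\cong T_{i+j}(A[i])\to T_{i+j}(X)$. These maps define $\mu_X$. By additivity, $\mu_{F[i]}$ is bijective for finite free $F$. Lazard's theorem extends this to flat $F$, and additivity finishes the proof.
\end{proof}

\begin{lemma}\label{lem:kun}
Assume that $\wdim(A)<\infty$ and $\fd(\Phi_j)\leq1$ for all $j$. For each flat complex $X$, there are exact sequences of abelian groups
$$0\to\bigoplus_{i+j=n}H_i(X)\otimes\Phi_j\xrightarrow{\ \mu_X\ }T_n(X)\to\bigoplus_{i+j=n-1}\Tor_1(H_i(X),\Phi_j)\to0.$$
\end{lemma}

\begin{proof}
Choose a flat complex $L$ with zero differential and a chain map $f\colon L\to X$ that is surjective on homology. Put $X':=\Cone(f)[-1]$, so that
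$$0\to H_*(X')\to L\to H_*(X)\to0$$
is exact. Adding the contractible complex $\Cone(1_X)[-1]$ to $L$ makes $f$ surjective with kernel $X'$. So Lemma~\ref{lem:tate} gives a long exact sequence for $X'\to L\to X$.

Suppose $\mu_{X'}$ is bijective. Then $T_*(X')\to T_*(L)$ is identified with $H_*(X')\otimes\Phi_*\to L\otimes\Phi_*$. This map has cokernel $H_*(X)\otimes\Phi_*$ and kernel $\Tor_1(H_*(X),\Phi_*)$, so the lemma holds for $X$.

We now use induction on $\fd H_*(X)$. If $H_*(X)$ is flat, then so are all cycles and boundaries of $X$, as one sees by starting from the lowest degree. Take for $L$ the subcomplex of cycles. Then $X'$ maps quasi-isomorphically to the flat complex $(X/L)[-1]$, which has zero differential. So $\mu_{X'}$ is bijective. If $\fd H_*(X)>0$, the lemma holds for $X'$ by induction. Since $\Tor_1(H_*(X'),\Phi_*)\cong\Tor_2(H_*(X),\Phi_*)=0$, the map $\mu_{X'}$ is bijective in this case too.
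\end{proof}

\begin{lemma}\label{lem:hopf}
Let $(A,\fm,k)$ be a local ring with $d:=\wdim(A)<\infty$. Then $\Lambda:=\Tor_*(k,k)$ is finite-dimensional over $k$.
\end{lemma}

\begin{proof}
The algebra $\Lambda$ is a connected graded-commutative Hopf algebra (see \cite{GL}). The construction needs no chain condition: if $Y$ is a Tate resolution of $k$, then $\Lambda=H_*(Y\otimes Y)$ and $\Lambda\otimes_k\Lambda=H_*(Y\otimes Y\otimes Y)$, and the coproduct is induced by $y\otimes y'\mapsto y\otimes1\otimes y'$.

Extend scalars to an algebraic closure of $k$. Any finite set of homogeneous elements lies in a finitely generated Hopf subalgebra $\Lambda'$, obtained by repeatedly adjoining the elements of lower degree that occur in coproducts. By Borel's theorem \cite[Theorem 7.11]{MM}, $\Lambda'$ is a tensor product of algebras with one generator of positive degree. Since $\Lambda$ vanishes above degree $d$, the dimensions $h_i$ of these factors satisfy $\sum(h_i-1)\leq d$. So $\dim\Lambda'=\prod h_i\leq2^d$, and hence $\dim\Lambda\leq2^d$.
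\end{proof}

The bounds on flat dimension in the next lemma are adaptations of the theorems of Kunz \cite{Ku} and Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{lem:frob}
Let $(A,\fm,k)$ be a coherent local ring with $\wdim(A)<\infty$ and $p\in\fm$.
\begin{enumerate}
\item If $p=0$ in $A$, then every $\Phi_j$ is faithfully flat.
\item If $p\neq0$ in $A$, then $\Phi_1=0$, $\fd(\Phi_0)\leq1$, and $\Tor_1(k,\Phi_0)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $A$ is a domain, and note that $k\otimes\Phi_0\neq0$. We use the acyclicity criterion of Buchsbaum, Eisenbud, and Northcott, which holds over any ring \cite[Theorem 9.1.6]{BH}. Let $F$ be a complex $0\to F_m\to\cdots\to F_0$ of finite free modules, and let $I_i$ be the ideal of minors of $F_i\to F_{i-1}$ of size $\sum_{j\geq i}(-1)^{j-i}\rank F_j$. The criterion says that, for a module $N\neq0$, the complex $F\otimes N$ is exact in positive degrees if and only if $\grade(I_i,N)\geq i$ for $1\leq i\leq m$. Here grade is defined by Koszul homology, and it depends only on the radical of the ideal \cite[Section 9.1]{BH}.

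Every finitely presented module $M$ has a finite free resolution $F$, and then $\grade(I_i,A)\geq i$. The Koszul complex of $a_1,\ldots,a_r$ on $\Phi_0$ is that of $a_1^p,\ldots,a_r^p$ on $A/pA$. Hence $\grade(I_i,\Phi_0)=\grade(I_i,A/pA)$. If $p=0$ in $A$, this is at least $i$. Then $\Tor_1(M,\Phi_0)=0$, and (1) follows because all the $\Phi_j$ coincide.

If $p\neq0$ in $A$, then $\Phi_1=0$ and $\grade(I_i,A/pA)\geq i-1$. The criterion, applied to $0\to F_m\to\cdots\to F_1$, gives $\Tor_2(M,\Phi_0)=0$. So $\fd(\Phi_0)\leq1$.

Finally, let $X$ be a bounded flat resolution of $k$. By Lemma~\ref{lem:hopf}, the homology $H_*(X^{\otimes p})\cong\Lambda^{\otimes_k(p-1)}$ has finite length over $A$. The even and odd Tate groups of an $A[G]$-module of finite length have the same length (Herbrand's lemma). By truncation and the periodic long exact sequences, the same holds for a bounded complex with homology of finite length. So $T_0(X)$ and $T_1(X)$ have the same length. By Lemma~\ref{lem:kun}, $T_0(X)\cong k\otimes\Phi_0\neq0$ and $T_1(X)\cong\Tor_1(k,\Phi_0)$. This proves (2).
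\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
By Theorem~\ref{thm:formula}, $\wdim(A)<\infty$ and $E$ is Tor-nilpotent. Suppose that some prime $p$ does not act bijectively on $E$. The cone of multiplication by $p$ on a bounded flat resolution of $E$ is then Tor-nilpotent and not acyclic. Let $X$ be its last tensor power that is not acyclic. Then $X^{\otimes p}$ is acyclic, and multiplication by $p$ on $X$ is null-homotopic.

Choose a nonzero element $h$ of a homology module $H$ of $X$, and localize at a prime minimal over $\Ann(h)$. Now $(A,\fm,k)$ is local, $p\in\fm=\sqrt{\Ann(h)}$, and $T_*(X)=0$. Lemmas~\ref{lem:kun} and~\ref{lem:frob} give
$$H\otimes\Phi_0=\Tor_1(H,\Phi_0)=0.$$
By Lemma~\ref{lem:frob}(1), this forces $p\neq0$ in $A$. So there is a nonzero $\xi\in\Tor_1(k,\Phi_0)$. As Tor commutes with direct limits, $\xi$ comes from $\Tor_1(A/J,\Phi_0)$ for some finitely generated ideal $J\subseteq\fm$. A power of $J$ kills $h$, so $J$ kills some nonzero $h'\in H$. The map $A/J\to k$ factors through $A/\Ann(h')\cong Ah'$, and therefore $\Tor_1(Ah',\Phi_0)\neq0$. Since $\fd(\Phi_0)\leq1$, this module embeds in $\Tor_1(H,\Phi_0)=0$, a contradiction.
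\end{proof}

\begin{corollary}
If $A$ is a coherent ring of nonzero characteristic, then $\wdim(A\propto E)=\infty$ for every nonzero $A$-module $E$.\qed
\end{corollary}

\section{A class of extensions of finite weak dimension}\label{sec:5}

By Theorem~\ref{thm:formula}, an example of finite weak dimension requires a nonzero Tor-nilpotent module over a ring of finite weak dimension. Tor-nilpotent modules are known over truncated polynomial rings in infinitely many variables, from the work of Neeman \cite{N} and of Dwyer and Palmieri \cite{DP}, but those rings have infinite weak dimension. This section transports the phenomenon to rings of weak dimension at most two.

\begin{thm}\label{thm:ex}
There are countable $\Q$-algebras $A_0,A_1,A_2$, surjections $A_0\to A_1\to A_2$, and a nonzero $A_2$-module $E$ such that:
\begin{enumerate}
\item $A_0$ is a coherent integrally closed domain and $\wdim(A_0\propto E)=5$.
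\item $A_1$ is a domain and $\wdim(A_1\propto E)=4$.
\item $\wdim(A_2\propto E)=3$.
\end{enumerate}
\end{thm}

Let $s,t$ be indeterminates and $S:=\bigcup_n\Q[s^{1/n},t^{1/n}]$. Let $\fs$ and $\ft$ be the ideals of $S$ generated by the positive rational powers of $s$ and of $t$, respectively. We call $(D,\cV)$ an \emph{admissible pair} if:
\begin{itemize}
\item $D$ is a countable domain containing $S$;
\item $\cV$ is a family of valuation rings of $\qf(D)$ with intersection $D$;
\item $t$ is a unit in all members of $\cV$ but one, and that member has a $\Q$-valued valuation $w$ with $w(t)=1$ and $w(s)=0$.
\end{itemize}
For such a pair, each nonzero $a\in D$ is divisible in $D$ by $t^{w(a)}$. Hence $\ft D=\{a\in D\mid w(a)>0\}$, which is a prime ideal not containing $s$.

\begin{lemma}\label{lem:start}
Let $p_1,p_2,\ldots$ be the prime numbers and
$$D_0:=S[x_1,x_2,\ldots]/(x_i^2-p_is-t\mid i\geq1).$$
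Then $D_0$ belongs to an admissible pair, and $D_0/(\fs+\ft)D_0\cong\Q[x_1,x_2,\ldots]/(x_1^2,x_2^2,\ldots)$.
\end{lemma}

\begin{proof}
The last assertion is clear. The ring $D_0$ is free over $S$ on the squarefree monomials $x_I:=\prod_{i\in I}x_i$. By Eisenstein's criterion, the elements $f_i:=p_is+t$ are pairwise non-associated primes in the factorial ring $S_n:=\Q[s^{1/n},t^{1/n}]$. So $S_n[x_1,\ldots,x_m]\subseteq D_0$ is a domain, and all sign changes of the $x_i$ are automorphisms of it. Suppose that $\sum a_Ix_I$, with $a_I\in\qf(S_n)$, is integral over $S_n$. Then so is each eigencomponent $a_Ix_I$. Hence $a_I^2\prod_{i\in I}f_i\in S_n$, which forces $a_I\in S_n$. Thus $D_0$ is a directed union of integrally closed domains, and so it is one itself.

The assignment $x_i\mapsto\sqrt{p_i}\,s^{1/2}$ embeds $D_0/\ft D_0$ in $\bigcup_n\mathbb R[s^{1/n}]$, since the square roots of the squarefree positive integers are linearly independent over $\Q$. So $\ft D_0$ is prime. Each nonzero $a\in D_0$ is uniquely of the form $t^{w(a)}b$ with $w(a)\in\Q_{\geq0}$ and $b\in D_0\setminus\ft D_0$. It follows that $w$ extends to a valuation of $\qf(D_0)$, whose ring $W$ satisfies $D_0=W\cap D_0[1/t]$. Take for $\cV$ the ring $W$ together with all valuation overrings of $D_0[1/t]$.
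\end{proof}

The next lemma adjoins a generic basis for the kernel of a matrix. The idea is modeled on the generic resolutions of Hochster \cite{Ho} and Bruns \cite{Br}. The splitting comes from the Reynolds operator, as in \cite{HR}.

\begin{lemma}\label{lem:step}
Let $(D,\cV)$ be an admissible pair and $\varphi$ a matrix over $D$. There is an admissible pair $(D',\cV')$ with $D\subseteq D'$ such that:
\begin{enumerate}
\item each member of $\cV'$ contains a member of $\cV$;
\item some matrix $U$ over $D'$ has a left inverse over each member of $\cV'$, and its columns form a basis of the kernel of $\varphi$ over $\qf(D')$;
\item $D$ is a direct summand of the $D$-module $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K:=\qf(D)$. Let $\Theta$ be an $m\times r$ matrix whose columns form a basis of the kernel of $\varphi$ on $K^m$. If $r=0$, we keep the given pair. Otherwise let $Y$ be an $r\times r$ matrix of indeterminates, and put
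$$\Gamma:=K[Y,1/\det Y],\qquad U:=\Theta Y.$$
Let $V\in\cV$. The image of $\varphi$ on $V^m$ is finitely generated and torsion-free, hence free. So the kernel is a free direct summand of $V^m$; let the columns of $\Theta_V$ be a basis of it. Then $U=\Theta_VY_V$, where $Y_V=g_VY$ for some $g_V\in\GL_r(K)$. Thus $U$ has entries in, and a left inverse over, the ring
$$\Gamma_V:=V[Y_V,1/\det Y_V]\subseteq\Gamma.$$
Let $V'$ be the Gauss extension of $V$ to $K(Y)$ with respect to the entries of $Y_V$: the value of a polynomial in these entries is the least value of its coefficients. Then $V'$ has the same value group as $V$, and $V'\cap\Gamma=\Gamma_V$.

Let $\cV'$ consist of the rings $V'$ and the localizations of the factorial ring $\Gamma$ at its height-one primes. These localizations contain $K$, and their intersection is $\Gamma$. So the intersection of $\cV'$ is $D':=\bigcap_V\Gamma_V$. This ring contains $D$ and the entries of $U$, whence $\qf(D')=K(Y)$. The pair $(D',\cV')$ is therefore admissible and satisfies (1) and (2).

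For (3), let $\GL_r$ act on $\Q[Y,1/\det Y]$ by left translation. The invariants are the constants. Since $\GL_r$ is linearly reductive over $\Q$, the constants have a stable complement. Extending scalars, we get a $K$-linear projection $\rho\colon\Gamma\to K$ that is invariant under $Y\mapsto gY$ for every $g\in\GL_r(K)$. As $\rho$ is defined over $\Q$, it maps $V[Y,1/\det Y]$ into $V$. By invariance, $\rho(\Gamma_V)\subseteq V$ for all $V\in\cV$. So $\rho$ restricts to a $D$-linear retraction $D'\to D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Start from Lemma~\ref{lem:start} and apply Lemma~\ref{lem:step} repeatedly, obtaining admissible pairs $(D_j,\cV_j)$ with $D_0\subseteq D_1\subseteq\cdots$. All these rings are countable. By a diagonal enumeration, we can arrange that every matrix over $A_0:=\bigcup_jD_j$ is treated at some step. The ring $A_0$ is a countable integrally closed domain.

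Let $\varphi$ be a matrix over $A_0$, and let $U$ be the matrix produced when $\varphi$ is treated. Suppose $\varphi z=0$ for a vector $z$ over $A_0$. For large $j$, we have $z=Uc$ for a unique vector $c$ over $\qf(D_j)$. By Lemma~\ref{lem:step}(1) and (2), $U$ has a left inverse over each member of $\cV_j$. So the entries of $c$ lie in each member, and hence in $D_j$. Thus every matrix over $A_0$ has a finite free kernel. It follows that $A_0$ is coherent and $\wdim(A_0)\leq2$.

Put $A_1:=A_0/\ft A_0$ and $A_2:=A_1/\fs A_1$. Each $\ft D_j$ is a prime ideal not containing $s$, so $A_1$ is a domain in which $s\neq0$. The ideals $\ft A_0$ and $\fs A_1$ are idempotent. They are also flat, being directed unions of principal ideals in domains. Now let $I$ be a proper flat idempotent ideal of a ring $C$, and put $\bar C:=C/I$. Then $\fd_C(\bar C)\leq1$ and $\bar C\Lo_C\bar C\simeq\bar C$. For $\bar C$-modules $M,N$, it follows that
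\begin{equation}\label{eq:epi}
M\Lo_CN\simeq M\Lo_{\bar C}N\qquad\text{and}\qquad\fd_C(M)\leq\fd_{\bar C}(M)+1.
\end{equation}
In particular, $\wdim(A_i)\leq2$ for $i=0,1,2$.

Define the flat $A_2$-module
$$E:=\varinjlim\big(A_2\xrightarrow{x_1}A_2\xrightarrow{x_2}A_2\xrightarrow{x_3}\cdots\big).$$
By Lemma~\ref{lem:step}(3), $(\fs+\ft)A_0\cap D_0=(\fs+\ft)D_0$. So Lemma~\ref{lem:start} shows that $x_1\cdots x_n\neq0$ in $A_2$ for all $n$, and thus $E\neq0$. On the other hand, $E\otimes_{A_2}E$ is the direct limit of copies of $A_2$ along the maps $x_n^2=0$, so it vanishes.

By \eqref{eq:epi}, we get $E\Lo_{A_i}E\simeq0$ and $\fd_{A_i}(E)\leq2-i$ for $i=0,1,2$. Over $A_i$ we then have $\omega(E)\leq\wdim(A_i)+\fd_{A_i}(E)\leq4-i$. Theorem~\ref{thm:formula}(1) yields $\wdim(A_i\propto E)\leq5-i$, and Theorem~\ref{thm:lower} gives equality in all three cases.
\end{proof}

We can now complete the table in the introduction.

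\begin{corollary}\label{cor:values}
As $A$ ranges over a class of rings and $E$ over the nonzero $A$-modules, the set of values of $\wdim(A\propto E)$ is:
\begin{enumerate}
\item $\{3,4,5,\ldots\}\cup\{\infty\}$ for the class of all rings;
\item $\{4,5,6,\ldots\}\cup\{\infty\}$ for reduced rings, and also for domains;
\item $\{5,6,7,\ldots\}\cup\{\infty\}$ for normal rings, for integrally closed domains, and for coherent rings.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:lower} excludes smaller values, Theorem~\ref{thm:ex} provides the least ones, and $\wdim(\Q\propto\Q)=\infty$. For an indeterminate $z$, we have $A[z]\propto E[z]\cong(A\propto E)[z]$. By the syzygy theorem for the weak dimension, adjoining $z$ raises the value by one. This gives all remaining values, except in the coherent case. There, for $n\geq5$, take $A:=A_0\times\Q[z_1,\ldots,z_n]$, acting on $E$ through $A_0$.
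\end{proof}

The trivial extensions in \cite[Theorem 2.1]{BKM} have infinite weak dimension whether or not they are Pr\"ufer. By \cite{DT}, the same is true of every Gaussian ring $A\propto E$ with $E\neq0$. The next example shows that this fails for Pr\"ufer trivial extensions in general, even over a domain.

\begin{example}
In Theorem~\ref{thm:ex}, fix $i$ and a nonzero $e\in E$. Let $\fp$ be a prime of $A_i$ minimal over $\Ann(e)$. Then $R:=(A_i)_\fp\propto E_\fp$ has the following properties:
\begin{enumerate}
\item $R$ is a local total ring of quotients, and so a Pr\"ufer ring;
\item $\wdim(R)=5-i$;
\item the global dimension of $R$ is at most $6-i$.
\end{enumerate}
\end{example}

\begin{proof}
Each $a\in\fp(A_i)_\fp$ has a power that kills $e/1\neq0$. So $a$ kills a nonzero element of $E_\fp$, and every nonunit of $R$ is a zerodivisor. This gives (1). Since $R$ is a localization of $A_i\propto E$, (2) follows from Theorems~\ref{thm:lower} and~\ref{thm:ex}. The global dimension of a countable ring exceeds its weak dimension by at most one \cite{J}, which gives (3).
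\end{proof}

The Reynolds operator confines our construction to characteristic zero. Theorem~\ref{thm:coh} shows that this is unavoidable for coherent base rings. We have not been able to decide the general case.

\begin{question}
Let $A$ be any ring and $E$ an $A$-module with $\wdim(A\propto E)<\infty$. Must $E$ be a vector space over $\Q$?
\end{question}

\begin{remark}
Coherence enters the proof of Theorem~\ref{thm:coh} only through Lemma~\ref{lem:frob}. If $A$ has prime characteristic and its Frobenius map is flat, then the conclusion of Lemma~\ref{lem:frob}(1) holds for every localization of $A$ at a prime. So $\wdim(A\propto E)=\infty$ for all $E\neq0$ over these rings as well. They include all rings with bijective Frobenius map, coherent or not.
\end{remark}

\end{document}
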